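# On a 3D two-fluid model for suspensions accounting for the inertia of both phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Anderson–Jackson equations for a mixture of solid particles and a viscous fluid. Both materials are incompressible, and each has its own velocity and inertia. The viscous stress of the fluid is computed from the volume-averaged velocity. The particles carry a Newtonian stress and a granular pressure that blows up at close packing. The system is not in conservation form, and its energy controls no derivative of the volume fraction. We prove that global weak solutions exist in three dimensions for all initial data of finite energy, on the torus and in bounded Lipschitz domains whose walls may let the fluid through. No capillarity or diffusion is added, and no smallness condition is imposed on the data or the coefficients.

**AMS subject classification:** 35D30, 35Q35, 76T20.

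## 1 Introduction

This paper concerns the equations of Anderson and Jackson [1, 16], a standard continuum description of fluidized beds, sedimentation and sediment transport. Let $\Omega$ be a bounded Lipschitz domain of $\mathbb R^3$ or the torus $\mathbb T^3=\mathbb R^3/\mathbb Z^3$. In $(0,T)\times\Omega$ the balances of mass and momentum of the two phases read

$$\partial_t\phi+\operatorname{div}(\phi v)=0,\qquad \partial_t(1-\phi)+\operatorname{div}((1-\phi)u)=0,\tag{1.1}$$

$$\rho_f(1-\phi)(\partial_tu+u\cdot\nabla u)=(1-\phi)\operatorname{div}\mathsf T-\beta(\phi)(u-v)+(1-\phi)f,\tag{1.2}$$

$$\rho_s\phi(\partial_tv+v\cdot\nabla v)=\phi\operatorname{div}\mathsf T+\operatorname{div}\mathsf S-\nabla P(\phi)+\beta(\phi)(u-v)+\phi g,\tag{1.3}$$

where

$$\mathsf T=-pI+2\mu(\phi)DU,\qquad \mathsf S=2\mu_sDv+\lambda_s(\operatorname{div}v)I,\qquad U=\phi v+(1-\phi)u.\tag{1.4}$$

The unknowns are the volume fraction $\phi$ of the particles, their velocity $v$, the fluid velocity $u$ and the fluid pressure $p$. The constants $\rho_s,\rho_f>0$ are the material densities, $\beta$ is the drag coefficient, and $f,g$ are body forces. The function $\mu$ is the effective viscosity of the suspension, and the constants $\mu_s,\lambda_s$ are the viscosities of the particle phase. The granular pressure $P$ becomes infinite at the close-packing fraction $\phi^*<1$. The dependence of $\mathsf T$ on the volume-averaged velocity $U$ comes from averaging the microscopic equations (cf. [18, 15], and [9] for its use in computations).

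We write $D$ for the symmetric gradient, $(a\otimes b)_{ij}=a_ib_j$, $(\operatorname{div}\mathsf M)_i=\partial_j\mathsf M_{ij}$ and $\mathsf M:\nabla\psi=\mathsf M_{ij}\partial_j\psi_i$. Repeated indices are summed.

Without viscosity and granular pressure, the incompressible two-fluid equations are not hyperbolic [19]. Short-time solvability of viscous variants was studied in [14, 26]. Most of the large-data theory of two-phase flow concerns models with a single velocity, see for instance [8, 25]. For two velocities and a common pressure, global weak solutions were obtained by Bresch, Desjardins, Ghidaglia and Grenier [4] in the presence of capillarity. Capillarity was removed in one dimension by Bresch, Huang and Li [5], and recently on $\mathbb T^3$ in [27]. These three works are the closest to ours. They deal with compressible phases, and with density-dependent viscosities chosen so that the gradients of the partial densities can be estimated.

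We know of no global existence theorem for (1.1)–(1.4) with large data in more than one dimension. Our purpose is to prove one. There are two main obstacles.

The first is to give a meaning to the equations. The energy controls $\nabla U$ and $\nabla v$, but neither $\nabla\phi$ nor $\nabla u$, so the products $\phi\operatorname{div}\mathsf T$ and $u\cdot\nabla u$ are undefined. We show that a combination of the momentum equations leaves a single bad product, and that the chain rule removes every derivative of $\phi$ from it.

The second is the compactness of $\phi$. The rewriting produces the term $-\frac12\rho_f\phi^2(u-v)\otimes(u-v)$ in the momentum flux of the particles. It acts as an anisotropic pressure of the wrong monotonicity, with an unbounded coefficient. Related difficulties for a single compressible fluid are treated in [11, 6, 7]. We prove that this term amplifies oscillations of $\phi$ at a local rate of at most $C|U-v|^2$. This rate is integrable, which is enough to prevent oscillations from appearing.

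The proof uses the effective viscous flux and the $\phi\log\phi$ defect of Lions [20]. The idea that a defect with a merely integrable growth rate stays zero is taken from Lions–Masmoudi [21] and Masmoudi [23]. The first step of the pressure estimate is the usual one for singular pressures, cf. [13]. Our approximation slaves the high modes of $v$, as in nonlinear Galerkin methods [22]. It is solved by arguments known for the semi-stationary compressible Stokes system [20, Chapter 8], and the walls are imposed by penalization [2].

**Plan of the paper.** Section 2 specifies the boundary conditions and rewrites the system. Section 3 contains the definition of weak solution and the two existence theorems. In Section 4 we derive uniform bounds for a regularized system. In Section 5 we solve that system and remove the regularization.

## 2 Mathematical model

Dividing (1.2) and (1.3) by $\rho_f$, we may take $\rho_f=1$ and $\rho_s=\rho>0$. The sum of the equations (1.1) is $\operatorname{div}U=0$. In a bounded domain we prescribe

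$$v=0,\qquad U=h\qquad\text{on }(0,T)\times\partial\Omega.\tag{2.1}$$

For $h=0$ both phases adhere to the wall. A nonzero $h$ describes a wall that retains the particles and lets the fluid pass, such as the distributor plate of a fluidized bed. On the torus we set $h=0$ and read $H^1_0=H^1$, $C_c^\infty(\Omega)=C^\infty(\Omega)$.

We use $(\phi,v,U)$ as unknowns and put

$$\kappa=\frac{\phi}{1-\phi},\quad \gamma=\frac{\beta(\phi)}{(1-\phi)^2},\quad W=U-v,\quad u=U+\kappa W,\quad m=\phi(\rho v-u).\tag{2.2}$$

Then $\phi(u-v)=\kappa W$ and $\beta(u-v)=(1-\phi)\gamma W$. Divide (1.2) by $1-\phi$, and subtract $\phi$ times the result from (1.3). This gives the equivalent pair

$$\partial_tu+\operatorname{div}(u\otimes U)+\kappa W\cdot\nabla u+\gamma W=\operatorname{div}\mathsf T+f,$$

$$\partial_tm+\operatorname{div}(m\otimes v)-\kappa W\cdot\nabla u-\gamma W=\operatorname{div}\mathsf S-\nabla P(\phi)+\phi(g-f).$$

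Only $\kappa W\cdot\nabla u$ remains to be interpreted. Since $\kappa\nabla\kappa=\frac12\nabla\kappa^2$, for regular $\phi$ and any vector field $Z$ we have

$$\kappa W\cdot\nabla(U+\kappa Z)=\tfrac12\operatorname{div}(\kappa^2Z\otimes W)+\kappa W\cdot\nabla U+\tfrac12\kappa^2(W\cdot\nabla Z-Z\operatorname{div}W).\tag{2.3}$$

Accordingly we define

$$\begin{aligned}
\mathsf N&=u\otimes U+\tfrac12\kappa^2Z\otimes W-2\mu(\phi)DU,\qquad \mathsf M=m\otimes v-\tfrac12\kappa^2Z\otimes W,\\
b&=\kappa W\cdot\nabla U+\tfrac12\kappa^2(W\cdot\nabla Z-Z\operatorname{div}W)+\gamma Z.
\end{aligned}\tag{2.4}$$

Here $Z=W$; a different choice will be made in the regularized system. The momentum equations become

$$\partial_tu+\operatorname{div}\mathsf N+b+\nabla p=f,\qquad \partial_tm+\operatorname{div}\mathsf M-b+\nabla P(\phi)=\operatorname{div}\mathsf S+\phi(g-f).\tag{2.5}$$

## 3 Main results

We assume that $0<\phi^*<1$ and

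$$\mu_s>0,\quad \nu:=2\mu_s+\lambda_s>0,\quad \mu,\beta\in C^{0,1}([0,\phi^*]),\quad \mu>0,\quad\beta\ge0,\tag{3.1}$$

$$P\in C^1([0,\phi^*)),\quad P\ge0,\quad P'\ge0,\quad \int_0^{\phi^*}\sqrt{P(s)}\,ds=\infty,\tag{3.2}$$

$$f,g\in L^\infty(0,T;L^2(\Omega)).\tag{3.3}$$

With $s_0=\phi^*/2$, the potential energy is

$$H(s)=s\int_{s_0}^s\frac{P(y)-P(s_0)}{y^2}\,dy.$$

It is nonnegative and convex, and it extends continuously to $s=0$. Moreover,

$$sH'(s)-H(s)=P(s)-P(s_0),\qquad \int_0^s\sqrt P\le\int_0^s(1+P)\le C(1+H(s)).\tag{3.4}$$

In particular $P(s)$, $\int_0^sP$ and $H(s)$ tend to infinity as $s\to\phi^*$.

### 3.1 Weak formulation

**Definition 3.1.** A *weak solution* with initial data $(\phi_0,u_0,v_0)$ is a triple $(\phi,v,U)$ with the following properties, where $u,m,\mathsf N,\mathsf M,b$ are given by (2.2) and (2.4) with $Z=W$. First,

$$0\le\phi<\phi^*\ \text{a.e.},\quad \phi\in C([0,T];L^1(\Omega)),\quad H(\phi)\in L^\infty(0,T;L^1(\Omega)),\quad P(\phi)\in L^1_{\rm loc}([0,T]\times\Omega),$$

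$$v,\ U-h\in L^2(0,T;H^1_0(\Omega)),\quad \operatorname{div}U=0,\quad u,\ \sqrt\phi\,v\in L^\infty(0,T;L^2(\Omega)).$$

Second, with $m_0=\phi_0(\rho v_0-u_0)$,

$$\int_0^T\!\!\int_\Omega\phi(\partial_t\varphi+v\cdot\nabla\varphi)=-\int_\Omega\phi_0\varphi(0),\tag{3.5}$$

$$\int_0^T\!\!\int_\Omega\big(u\cdot\partial_t\Psi+\mathsf N:\nabla\Psi+(f-b)\cdot\Psi\big)=-\int_\Omega u_0\cdot\Psi(0),\tag{3.6}$$

$$\int_0^T\!\!\int_\Omega\big(m\cdot\partial_t\psi+(\mathsf M-\mathsf S):\nabla\psi+P(\phi)\operatorname{div}\psi+(b+\phi(g-f))\cdot\psi\big)=-\int_\Omega m_0\cdot\psi(0),\tag{3.7}$$

for all $\varphi\in C_c^\infty([0,T)\times\overline\Omega)$ and all $\Psi,\psi\in C_c^\infty([0,T)\times\Omega;\mathbb R^3)$ with $\operatorname{div}\Psi=0$.

### 3.2 Main existence theorems

Let $L^2_\sigma(\Omega)$ be the $L^2$-closure of the solenoidal fields in $C_c^\infty(\Omega)$. The initial data are measurable and satisfy

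$$0\le\phi_0<\phi^*\ \text{a.e.},\qquad M_0:=\int_\Omega\phi_0>0,\qquad H(\phi_0)\in L^1(\Omega),\tag{3.8}$$

$$u_0,\ \sqrt{\phi_0}\,v_0\in L^2(\Omega),\qquad U_0:=\phi_0v_0+(1-\phi_0)u_0\in h+L^2_\sigma(\Omega).\tag{3.9}$$

**Theorem 3.2.** *Let $\Omega$ be a bounded Lipschitz domain of $\mathbb R^3$ or $\mathbb T^3$, let $T>0$, and let $h=0$. Assume (3.1)–(3.3), (3.8) and (3.9). Then there is a weak solution which satisfies, for a.e. $t\in(0,T)$,*

$$E(t)+\int_0^t\!\!\int_\Omega\big(2\mu(\phi)|DU|^2+\mathsf S:\nabla v+\beta(\phi)|u-v|^2\big)\le E_0+\int_0^t\!\!\int_\Omega\big((1-\phi)f\cdot u+\phi g\cdot v\big).\tag{3.10}$$

*Here $E=\int_\Omega\big(\frac12(1-\phi)|u|^2+\frac\rho2\phi|v|^2+H(\phi)\big)$, and $E_0$ is the energy of the initial data.*

**Remark 3.3.** The computations of Section 2 are reversible, so a smooth weak solution solves (1.1)–(1.4) classically, with $p$ recovered from (3.6). For $U,W,Z\in H^1$, the right side of (2.3) is continuous in the sense of distributions under a.e. convergence of $\phi$ in $[0,\phi^*]$. Every smoothing of $\phi$ therefore leads to the same interpretation of $\kappa W\cdot\nabla u$.

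Condition (3.2) allows any nonnegative, nondecreasing $C^1$ law with $P\ge c(\phi^*-\phi)^{-2}$ near $\phi^*$. An example is the frictional law $(\phi-\phi_{\min})_+^2(\phi^*-\phi)^{-5}$ of [17]. Regions free of particles are admitted. We do not treat particle viscosities that depend on $\phi$, nor the variant of the model in which $\mathsf T$ is built on $Du$.

The second theorem covers a bed driven through its walls.

**Theorem 3.4.** *Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, let $T>0$, and let $h\in C^\infty(\mathbb R^3;\mathbb R^3)$ be solenoidal. Assume (3.1)–(3.3), (3.8) and (3.9). Then there is a weak solution.*

The two theorems are proved together in Sections 4 and 5.

## 4 A priori bounds

After a change of the unit of length, a bounded $\Omega$ is compactly contained in the unit cube, and we regard it as a subset of $\mathbb T^3$. Cutting off a vector potential of $h$ away from $\overline\Omega$, we may assume that $h$ is periodic. We extend $f,g,\phi_0,v_0$ by zero and $u_0,U_0$ by $h$. Let $\omega$ be the indicator function of $\mathbb T^3\setminus\Omega$.

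From now on, unlabelled integrals and the norms $\|\cdot\|_q$ refer to $\mathbb T^3$. We write $Q=(0,T)\times\mathbb T^3$ and $L^pX=L^p(0,T;X(\mathbb T^3))$. The operator $\Delta^{-1}$ is taken to vanish on constants, and $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$.

Let $X_n$ be the space of real trigonometric polynomials, scalar or vector valued, with frequencies $\max_i|k_i|<n$. Let $Y_n$ be the subspace of solenoidal fields. The orthogonal projections onto them are $\Pi_X$ and $\Pi_Y$.

Let $J=J_n$ be the Fejér operator, with symbol $\prod_i(1-|k_i|/n)_+$. It is the convolution with an even, a.e. positive kernel of unit mass, and it is invertible on $X_n$. Its symbol equals $1$ at the origin and has Lipschitz constant $C/n$. Hence, for smooth $\xi$,

$$\|w-Jw\|_2\le \frac Cn\|\nabla w\|_2,\qquad \|J(\xi w)-\xi Jw\|_2\le \frac{C_\xi}n\|w\|_2.\tag{4.1}$$

The regularized system has unknowns $(\phi,v,U)$ with $U(t)\in Y_n$. We keep $\kappa,\gamma$ and $W=U-v$, but now set

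$$z=Jv,\qquad Z=U-z,\qquad u=U+\kappa Z,\qquad m=\phi(\rho z-u).$$

Thus $(u,m)=\mathsf A(\phi)(U,z)$, where

$$\mathsf A(\phi)=\begin{pmatrix}1+\kappa&-\kappa\\-\kappa&\phi(\rho+\kappa)\end{pmatrix},\qquad \mathsf A(\phi)(U,z)\cdot(U,z)=(1-\phi)|u|^2+\rho\phi|z|^2\ge c(|U|^2+\phi|z|^2).\tag{4.2}$$

The inequality follows from $U=(1-\phi)u+\phi z$. With $\mathsf N,\mathsf M,b$ defined by (2.4), the system on $\mathbb T^3$ is

$$\partial_t\phi+\operatorname{div}(\phi v)=0,\tag{4.3}$$

$$\Pi_Y\big[\partial_tu+\operatorname{div}\mathsf N+b-f+n\omega(U-Jh)\big]=0,\tag{4.4}$$

$$J\big[\partial_tm+\operatorname{div}\mathsf M-b-\phi(g-f)+n\omega z\big]=\operatorname{div}\mathsf S-\nabla P(\phi).\tag{4.5}$$

The initial values are $\phi(0)=J\phi_0$, $U(0)=\Pi_YU_0$ and $z(0)=z_{0,n}\in X_n$. We choose $z_{0,n}$ so that $\sqrt{J\phi_0}\,z_{0,n}\to\sqrt{\phi_0}\,v_0$ in $L^2$. This is possible by the density of trigonometric polynomials in $L^2(\phi_0\,dx)$ and a diagonal argument. Then $u(0)\to u_0$ and $m(0)\to m_0$ in $L^2$. Moreover $0<J\phi_0<\phi^*$ everywhere, and $\int H(J\phi_0)\le\int H(\phi_0)$ by Jensen's inequality.

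By a *strong solution* on $[0,\tau]$ we mean a solution such that

- $\phi\in L^\infty(0,\tau;W^{1,4})\cap W^{1,\infty}(0,\tau;L^4)$, with values in a compact subset of $(0,\phi^*)$;
- $v\in L^\infty(0,\tau;W^{2,4})$, and $U,z$ are Lipschitz in time.

For such solutions $\int\phi=M_0$, and for every $B\in C^1((0,\phi^*))$,

$$\partial_tB(\phi)+\operatorname{div}(B(\phi)v)+(\phi B'(\phi)-B(\phi))\operatorname{div}v=0.\tag{4.6}$$

All constants in this section are independent of $n$ and $\tau$.

**Lemma 4.1.** *There is $n_0$ such that, for $n\ge n_0$, every strong solution on $[0,\tau]\subset[0,T]$ satisfies*

$$\sup_{[0,\tau]}\big(\|u\|_2+\|\sqrt\phi\,z\|_2+\|H(\phi)\|_1\big)+\int_0^\tau\big(\|U\|_{H^1}^2+\|v\|_{H^1}^2+n\|\omega(U-Jh)\|_2^2+n\|\omega z\|_2^2\big)\le C.$$

*Proof.* Put $\tilde u=U+\kappa W$. Then $(1-\phi)\tilde u=U-\phi v$, so $\partial_t(1-\phi)+\operatorname{div}((1-\phi)\tilde u)=0$. Also $\phi(\tilde u-v)=\kappa W$. By (2.3) and (4.3),

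$$\partial_tu+\operatorname{div}\mathsf N+b=(\partial_t+\tilde u\cdot\nabla)u+\gamma Z-\operatorname{div}(2\mu DU),$$

$$\partial_tm+\operatorname{div}\mathsf M-b=\rho\phi(\partial_t+v\cdot\nabla)z-\phi(\partial_t+\tilde u\cdot\nabla)u-\gamma Z.$$

Test (4.4) with $U-Jh$ and (4.5) with $v$, and add. We use $U-\phi z=(1-\phi)u$, the two continuity equations, and (4.6) with $B=H$. For $E_n=\int\big(\frac12(1-\phi)|u|^2+\frac\rho2\phi|z|^2+H(\phi)\big)$ this yields

$$\begin{aligned}
&\frac d{dt}\Big(E_n-\int u\cdot Jh\Big)+\int\big(2\mu|DU|^2+\mathsf S:\nabla v+\gamma|Z|^2\big)+n\int\omega\big(|U-Jh|^2+|z|^2\big)\\
&\qquad=\int\big((1-\phi)f\cdot u+\phi g\cdot z\big)+\int\big((b-f)\cdot Jh-\mathsf N:\nabla Jh\big).
\end{aligned}\tag{4.7}$$

Let $\alpha_0=\|u\|_2+\|\sqrt\phi z\|_2$ and $\alpha_1=\|\nabla U\|_2+\|\nabla v\|_2$. Since $2\|DU\|_2^2=\|\nabla U\|_2^2$ and $\int\mathsf S:\nabla v=\mu_s\|\operatorname{curl}v\|_2^2+\nu\|\operatorname{div}v\|_2^2$, the dissipation is at least $c\alpha_1^2$.

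The fields $v$ and $z$ have the same mean $\bar z$, and $M_0|\bar z|\le\int\phi|z|+\int\phi|z-\bar z|$. Poincaré's inequality and (4.1) therefore give

$$\|v\|_2+\|z\|_2\le C(\alpha_0+\alpha_1),\qquad \|U\|_2+\|\kappa Z\|_2\le C\alpha_0,\qquad \|\kappa W\|_2\le C(\alpha_0+\alpha_1/n).$$

Hence the right side of (4.7) is at most $C(1+\alpha_0)(1+\alpha_0+\alpha_1)+C\alpha_1^2/n$. For large $n$ the terms containing $\alpha_1$ can be absorbed. Finally $E_n-\int u\cdot Jh\ge c\alpha_0^2+\int H(\phi)-C$, and Gronwall's lemma concludes the proof. ∎

For the rest of the section let $\tau=T$ and $n\ge n_0$. By Lemma 4.1,

$$u,m\ \text{are bounded in }L^\infty L^2\cap L^2L^6,\qquad \mathsf M\ \text{in }L^1L^3,\qquad \mathsf N,b\ \text{in }L^1(Q).\tag{4.8}$$

If $\xi\in C_c^\infty(\Omega)$, then $\xi\omega=0$. So (4.1) shows that the penalty is negligible inside $\Omega$:

$$\|\xi J(n\omega z)\|_{L^2(Q)}+\|\xi J(n\omega(U-Jh))\|_{L^2(Q)}\le C_\xi n^{-1/2}.\tag{4.9}$$

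Introduce the effective flux $r=P(\phi)-\nu\operatorname{div}v$ and the force $F=J(b+\phi(g-f)-n\omega z)$. Then (4.5) reads

$$\partial_tJm+\operatorname{div}J\mathsf M+\nabla r+\mu_s\operatorname{curl}\operatorname{curl}v=F.$$

Multiply by $\xi\in C_c^\infty(\Omega)$ and apply $\Delta^{-1}\operatorname{div}$. We obtain the scalar equation

$$\partial_t\zeta+\xi r+\mathcal R_{ij}(\xi J\mathsf M_{ij})=\int\xi r+\Delta^{-1}\operatorname{div}q,\tag{4.10}$$

where

$$\zeta=\Delta^{-1}\operatorname{div}(\xi Jm),\qquad q=\xi F+(J\mathsf M)\nabla\xi+r\nabla\xi+\mu_s\nabla\xi\times\operatorname{curl}v.$$

By (4.8), $\zeta$ is bounded in $L^\infty H^1$.

**Lemma 4.2.** *For every compact $K\subset\Omega$, the functions $P(\phi)$ are bounded and equi-integrable in $L^1((0,T)\times K)$, uniformly in $n$. In particular, $\xi r$ and $q$ are bounded in $L^1(Q)$ for each $\xi\in C_c^\infty(\Omega)$.*

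*Proof. Step 1: the bound in $L^1$.* We have $M_0<\phi^*|\Omega|$. So we can choose $\xi\in C_c^\infty(\Omega)$ with $0\le\xi\le1$, $\xi=1$ on $K$, and $\phi_1:=M_0/\int\xi<\phi^*$. Put $a(t)=\int\xi\phi/\int\xi\in[0,\phi_1]$.

Take a smooth connected $\Omega'\Subset\Omega$ containing $\operatorname{supp}\xi$. Its Bogovskii operator $\mathcal B$ is a linear right inverse of the divergence. It is bounded from the mean-free functions of $L^s(\Omega')$ to $W_0^{1,s}(\Omega')$ for $1<s<\infty$, and $\|\mathcal B\operatorname{div}G\|_{L^2}\le C\|G\|_{L^2}$ for $G\in H^1_0(\Omega')$ [12, Theorem 10.11]. On the torus we take $\Omega'=\Omega$ and $\mathcal B=\nabla\Delta^{-1}$.

The field $w=\mathcal B[\xi(\phi-a)]$, extended by zero, is bounded in $L^\infty W^{1,4}$. Moreover,

$$\partial_tw=-\mathcal B\operatorname{div}(\xi\phi v)+\mathcal B[\phi v\cdot\nabla\xi-a'\xi],\qquad a'=\frac{\int\phi v\cdot\nabla\xi}{\int\xi},$$

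so $\partial_tw$ is bounded in $L^2(Q)$. Testing (4.5) with $w$ and using (4.8) and (4.9), we get

$$\int_Q\xi P(\phi)(\phi-a)=\Big[\int Jm\cdot w\Big]_0^T+\int_Q\big((\mathsf S-J\mathsf M):\nabla w-Jm\cdot\partial_tw-F\cdot w\big)\le C.$$

Since $P(s)(s-a)\ge P(s)(s-\phi_1)\ge cP(s)-C$, the $L^1$ bound follows. It holds for every $K$, which gives the last assertion of the lemma.

*Step 2: equi-integrability.* The operator $\Delta^{-1}\operatorname{div}$ maps $L^1$ to $L^{4/3}$. Thus (4.10) takes the form

$$\partial_t\zeta+\xi P(\phi)=\ell,\qquad \ell\ \text{bounded in }L^1L^{4/3}.$$

The function $1+|\zeta|^{3/2}$ is bounded in $L^\infty L^4$. Multiplying by $\xi(1+|\zeta|^{3/2})$ and integrating gives

$$\int_Q\xi^2P(\phi)(1+|\zeta|^{3/2})\le C.\tag{4.11}$$

Next let

$$A(y)=\int_0^y\frac{ds}{1+|s|^{3/2}},\qquad B(s)=\log\Big(1+\int_0^s\sqrt P\Big).$$

Both $A$ and $A'$ are bounded, and $0\le B'\le\sqrt P$. By (3.4), $B(\phi)$ is bounded in $L^\infty L^s$ for every finite $s$. Writing $A=A(\zeta)$ and $B=B(\phi)$, we find from (4.6)

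$$\frac d{dt}\int\xi AB+\int\xi^2PA'B=\int\xi A'B(\ell+v\cdot\nabla\zeta)+\int ABv\cdot\nabla\xi-\int\xi A(\phi B'-B)\operatorname{div}v.$$

The right side is bounded in $L^1(0,T)$. For its last term we use that $\xi\sqrt{P(\phi)}$ is bounded in $L^2(Q)$ by Step 1. Hence $\int_Q\xi^2PB(1+|\zeta|^{3/2})^{-1}\le C$. Together with (4.11) and the Cauchy–Schwarz inequality, this gives

$$\int_Q\xi^2P(\phi)\sqrt{B(\phi)}\le C.$$

By (3.2), $B(s)\to\infty$ as $s\to\phi^*$, and equi-integrability follows. ∎

## 5 Approximations

We first show that the regularized system can be solved on the whole time interval.

**Proposition 5.1.** *For each $n\ge n_0$, problem (4.3)–(4.5) has a strong solution on $[0,T]$.*

*Proof.* In this proof constants may depend on $n$.

*Local existence.* The component of (4.5) orthogonal to $X_n$, together with $z=Jv$, is equivalent to

$$v=J^{-1}z+\nu^{-1}(I-\Pi_X)\nabla\Delta^{-1}P(\phi).\tag{5.1}$$

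Put $y=(\Pi_Yu,\Pi_Xm)\in Y_n\times X_n$. Let $\mathcal O$ be the set of pairs $(\phi,y)$ with

$$\delta\le\phi\le\phi^*-\delta,\qquad \|\nabla\phi\|_4\le R,\qquad |y|\le R.$$

It is complete for the norm $\|\phi\|_2+|y|$. By (4.2), the linear map $(U,z)\mapsto y$ is uniformly positive definite on $\mathcal O$. So $(U,z)$ is a Lipschitz function of $(\phi,y)\in\mathcal O$. By (5.1), $v$ is a Lipschitz function with values in $H^1$, and it is bounded in $W^{2,4}\subset C^1$.

Equation (4.4) and $J^{-1}\Pi_X$ applied to (4.5) form a system $y'=\Phi(t,\phi,y)$. The expressions (2.4) contain no derivative of $\phi$, and they are affine in $(v,\nabla v)$ for fixed $\phi,U,z$. Therefore $\Phi$ is bounded and Lipschitz on $\mathcal O$, uniformly in $t$.

Choose $\delta,R$ so that the initial data satisfy the above constraints with $2\delta$ and $R/2$. Given $(\hat\phi,\hat y)\in C([0,\tau];\mathcal O)$, compute $v$ from it, solve the linear equation (4.3), and put $y(t)=y(0)+\int_0^t\Phi(s,\hat\phi,\hat y)\,ds$. Along characteristics $\phi$ changes by a factor $e^{O(\tau)}$, and

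$$\frac d{dt}\|\nabla\phi\|_4\le C\big(\|\nabla v\|_\infty\|\nabla\phi\|_4+\|\phi\|_\infty\|\nabla^2v\|_4\big).\tag{5.2}$$

For two such solutions,

$$\frac d{dt}\|\phi^1-\phi^2\|_2\le \|\operatorname{div}v^1\|_\infty\|\phi^1-\phi^2\|_2+C\|\phi^2\|_{W^{1,4}}\|v^1-v^2\|_{H^1}.$$

Hence, for small $\tau$ depending on $n,\delta,R$, the map $(\hat\phi,\hat y)\mapsto(\phi,y)$ is a contraction of $C([0,\tau];\mathcal O)$. Its fixed point is a strong solution.

*Continuation.* It suffices to show that $(\phi,y)$ stays in a fixed set $\mathcal O$ as long as the solution exists in $[0,T]$. Lemma 4.1 bounds $y$.

By (5.1), $r=P(\phi)-\nu\operatorname{div}v$ belongs to $X_n$. For each $\theta>0$ there is $C$ such that $\|r\|_\infty\le C\|r\|_{L^2(G)}$ for all $r\in X_n$ and all sets $G$ with $|G|\ge\theta$. This follows by compactness, because a nonzero trigonometric polynomial vanishes only on a null set. We apply it to $G=\{\phi(t)\le\phi_2\}$ with $\phi_2=(M_0+\phi^*)/2$, whose measure is at least $1-M_0/\phi_2>0$. We get $\|r\|_\infty\le C(1+\|\operatorname{div}v\|_2)$, and so $\int\|r\|_\infty^2\,dt\le C$.

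Along characteristics $\nu\dot\phi=\phi(r-P(\phi))$, whence

$$\nu\frac d{dt}\int_0^\phi P=\phi P(\phi)(r-P(\phi))\le\tfrac14\|r\|_\infty^2.$$

Since $\int_0^{\phi^*}P=\infty$, the function $\phi$ stays away from $\phi^*$. Then $P(\phi)$ is bounded, and the same differential equation keeps $\phi$ away from $0$. By Lemma 4.1, $z$ is then bounded as well.

Finally we use the logarithmic inequality $\|\mathcal R_{ij}w\|_\infty\le C(1+\|w\|_\infty)\log(e+\|\nabla w\|_4)$, cf. [3]. With (5.1) and (5.2), it shows that $\Lambda=e+\|\nabla\phi\|_4$ satisfies $\Lambda'\le C\Lambda\log\Lambda$. So $\Lambda$ is bounded. ∎

### 5.1 Passage to the limit in the velocities

We now attach the index $n$ to the approximate solutions, and pass to subsequences without relabelling. By Lemma 4.1 and (4.1),

$$U_n\rightharpoonup U,\qquad v_n\rightharpoonup v,\qquad z_n\rightharpoonup v\quad\text{in }L^2H^1,\qquad v_n-z_n\to0\quad\text{in }L^2(Q).$$

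Moreover $\omega(U_n-h)\to0$ and $\omega z_n\to0$ in $L^2(Q)$. Thus $U-h$ and $v$ vanish outside $\Omega$, and they belong to $L^2(0,T;H_0^1(\Omega))$. Set $W=U-v$.

For polynomials $B$, (4.6) bounds $\partial_tB(\phi_n)$ in $L^2H^{-1}$. By the Arzelà–Ascoli theorem and uniform approximation, we may assume that

$$B(\phi_n)\to\overline B\quad\text{in }C([0,T];H^{-1})\text{ and weakly-* in }L^\infty(Q),\quad\text{for all }B\in C([0,\phi^*]).\tag{5.3}$$

We write $\phi$ for the limit of $\phi_n$. It follows from (5.3) that

$$(B(\phi_n)-\overline B)\,w_n\rightharpoonup0\ \text{ in }L^2(Q)\quad\text{whenever $w_n$ is bounded in }L^2H^1.\tag{5.4}$$

In particular $\partial_t\phi+\operatorname{div}(\phi v)=0$ in $Q$, with $\phi(0)=\phi_0$. Hence $\phi=0$ outside $\Omega$, and (3.5) holds.

**Lemma 5.2.** *The sequences $U_n-U$, $\sqrt{\phi_n}(z_n-v)$ and $\sqrt{\phi_n}(v_n-v)$ tend to zero in $L^2(Q)$.*

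*Proof.* Let $\mathcal V$ be the space of pairs $(\Psi,\psi)$ of fields in $C_c^\infty(\Omega)$ with $\operatorname{div}\Psi=0$. Choose an $L^2$-orthonormal sequence $(\Xi_i)$ in $\mathcal V$ whose span is $L^2$-dense in $\mathcal V$. Let $\Pi^j$ be the projection onto the span of its first $j$ elements.

We claim that for every $\varepsilon>0$ there is $j$ such that

$$\|e-\Pi^je\|_2\le\varepsilon\|e\|_{H^1}+j\|\omega e\|_2\tag{5.5}$$

for all pairs $e\in H^1(\mathbb T^3)$ with solenoidal first component. Otherwise there are $e^j$ with $\|e^j\|_{H^1}=1$ that violate (5.5). A subsequence converges in $L^2$ to some $e\in H^1$ with $\omega e=0$. As $\Omega$ is Lipschitz, $e$ lies in the closure of $\mathcal V$ [24, Chapter I, Theorem 1.6]. Then $e^j-\Pi^je^j\to0$ in $L^2$, a contradiction.

Let $e_n=(U_n-U,z_n-v)$. By (4.4), (4.5), (4.8), (4.9) and Lemma 4.2, the functions $t\mapsto\int(u_n,m_n)\cdot J\Xi_i$ are bounded in $W^{1,1}(0,T)$ for each $i$. So they are relatively compact in $L^2(0,T)$. By (4.1), the same holds with $\Xi_i$ in place of $J\Xi_i$.

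Since $\int e_n\cdot\Xi_i\rightharpoonup0$ in $L^2(0,T)$, we obtain $\int_Q(u_n,m_n)\cdot\Pi^je_n\to0$ for every $j$. Also $\omega e_n\to0$ in $L^2(Q)$, so (5.5) gives $\int_Q(u_n,m_n)\cdot e_n\to0$.

On the other hand, $\mathsf A(\phi_n)e_n\rightharpoonup0$ in $L^2(Q)$ by (5.4). As $\mathsf A$ is symmetric,

$$\int_Q\mathsf A(\phi_n)e_n\cdot e_n=\int_Q(u_n,m_n)\cdot e_n-\int_Q(U,v)\cdot\mathsf A(\phi_n)e_n\to0.$$

The lemma follows from (4.2) and $v_n-z_n\to0$. ∎

Write $\kappa_n=\kappa(\phi_n)$. By Lemma 5.2, the difference below tends to zero in $L^1(Q)$. It is also bounded in $L^1L^3$, so by interpolation

$$\mathsf M_n-\big(m_n\otimes v-\tfrac12\kappa_n^2W\otimes W\big)\to0\quad\text{in }L^1L^2.\tag{5.6}$$

### 5.2 Passage to the limit in the volume fraction

Let $\delta_n=\phi_n-\phi$. Let $\overline{\phi\operatorname{div}v}$ be the weak limit of $\phi_n\operatorname{div}v_n$ in $L^2(Q)$, and set

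$$\sigma=\phi\operatorname{div}v-\overline{\phi\operatorname{div}v}.$$

For $\xi\in C_c^\infty(\Omega)$ with $0\le\xi\le1$, define $\mathcal K_{ij}w=J_n(\xi\mathcal R_{ij}w)$. These operators are bounded on $L^s$, $1<s<\infty$, uniformly in $n$.

**Lemma 5.3.** *Let $d_n$ be bounded in $L^\infty(Q)$, with $d_n(t)\rightharpoonup0$ in $L^2$ for every $t$, and let $w\in L^2L^4$. Then $\mathcal K_{ij}(wd_n)-w\mathcal K_{ij}d_n\to0$ in $L^2(Q)$.*

*Proof.* At time $t$ the $L^2$ norm of this expression is at most $C\|w(t)\|_4$. By dominated convergence and density, we may fix $t$ and take $w=e^{2\pi\mathrm i\,l\cdot x}$. We have

$$[\mathcal K_{ij},w]=[J_n,w]\,\xi\mathcal R_{ij}+J_n\xi\,[\mathcal R_{ij},w].$$

The first operator has norm $O(1/n)$ by (4.1). The operator $[\mathcal R_{ij},w]$ is compact on $L^2$, because the values of the symbol $k_ik_j/|k|^2$ at $k+l$ and at $k$ differ by $O(1/|k|)$. ∎

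The next estimate is the central step of the proof.

**Lemma 5.4.** *We have $\sigma\le C|W|^2\big(\overline{\phi^2}-\phi^2\big)$ a.e. in $Q$, where $C$ depends only on $\nu$ and $\phi^*$.*

*Proof.* Outside $\Omega$ the nonnegative functions $\phi_n$ tend weakly, hence strongly, to zero. So $\sigma=0$ there.

Let $\chi\in C_c^\infty((0,T)\times\Omega)$, and choose $\xi$ as above with $\xi\chi=\chi$. We multiply (4.10) by $\chi^2\delta_n$ and integrate over $Q$.

By (5.3), $\int\chi^2\delta_n\to0$ uniformly in $t$. Also $\nabla\Delta^{-1}(\chi^2\delta_n)$ tends to zero in $L^\infty L^2$ and is bounded in $L^\infty W^{1,4}$, so it tends to zero uniformly on $Q$. By Lemma 4.2, the right side of (4.10) therefore contributes $o(1)$.

For the time derivative, we test the equation

$$\partial_t\delta_n+\operatorname{div}\big(\delta_nv+\phi_n(v_n-v)\big)=0$$

with the Lipschitz function $\chi^2\zeta_n$. The term containing $\phi_n(v_n-v)$ tends to zero by Lemma 5.2. The terms in which a derivative falls on $\chi^2$ tend to zero by (5.4). Hence

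$$-\int_Q\chi^2\delta_n\,\partial_t\zeta_n=\int_Q\chi^2\delta_n\,v\cdot\nabla\zeta_n+o(1)=\int_Qm_{n,i}\,\mathcal K_{ij}(v_j\chi^2\delta_n)+o(1).$$

Using (5.6) in the term containing $\mathsf M_n$, we arrive at

$$\begin{aligned}
\int_Q\chi^2\delta_nr_n={}&\int_Qm_{n,i}\big(\mathcal K_{ij}(v_j\chi^2\delta_n)-v_j\mathcal K_{ij}(\chi^2\delta_n)\big)\\
&+\frac12\int_Q\kappa_n^2W_iW_j\,\mathcal K_{ij}(\chi^2\delta_n)+o(1).
\end{aligned}$$

The first integral on the right tends to zero by Lemma 5.3.

In the second, $\mathcal K_{ij}(\chi^2\delta_n)$ is bounded in $L^\infty L^2$ and tends weakly to zero at each time, while $W\otimes W\in L^1L^2$. So we may replace $\kappa_n^2$ by $\kappa_n^2-\kappa(\phi)^2$, which is bounded in modulus by $C|\delta_n|$. Three applications of Lemma 5.3 show that, up to errors tending to zero in $L^2(Q)$,

$$W_j\mathcal K_{ij}(\chi^2\delta_n)\simeq\mathcal K_{ij}(\chi^2W_j\delta_n)\simeq\chi^2W_j\mathcal K_{ij}\delta_n\simeq\chi\,\mathcal K_{ij}(\chi W_j\delta_n).$$

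The matrix operator $(\mathcal K_{ij})$ has norm at most $1$ on $L^2$. The Cauchy–Schwarz inequality thus gives

$$\int_Q\chi^2\delta_n\big(P(\phi_n)-\nu\operatorname{div}v_n\big)\le C\int_Q\chi^2|W|^2\delta_n^2+o(1).\tag{5.7}$$

It remains to discard the pressure. The truncation $P_k=\min\{P,k\}$ extends to a continuous nondecreasing function on $[0,\phi^*]$. Therefore

$$\int_Q\chi^2\delta_nP_k(\phi_n)\ge\int_Q\chi^2\delta_nP_k(\phi)\to0.$$

By Lemma 4.2, $\chi^2(P-P_k)(\phi_n)\to0$ in $L^1(Q)$ as $k\to\infty$, uniformly in $n$. So $\liminf\int_Q\chi^2\delta_nP(\phi_n)\ge0$. Letting $n\to\infty$ in (5.7), we find

$$\nu\int_Q\chi^2\sigma\le C\int_Q\chi^2|W|^2\big(\overline{\phi^2}-\phi^2\big).$$

Since $\chi$ is arbitrary, the lemma follows. ∎

We shall use the renormalization theorem of DiPerna and Lions in the following form, obtained by applying [10, Lemma II.1] to each component. Let $v\in L^2H^1$. Let $w\in L^\infty(Q;\mathbb R^d)$ be weakly continuous in time and solve $\partial_tw+\operatorname{div}(w\otimes v)=G\in L^1(Q)$. Then $w\in C([0,T];L^1)$, and for every $\Gamma\in C^1(\mathbb R^d)$,

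$$\partial_t\Gamma(w)+\operatorname{div}(\Gamma(w)v)=\nabla\Gamma(w)\cdot G+\big(\Gamma(w)-w\cdot\nabla\Gamma(w)\big)\operatorname{div}v.\tag{5.8}$$

In particular $\phi\in C([0,T];L^1)$.

**Lemma 5.5.** *We have $\phi_n\to\phi$ in $L^2(Q)$.*

*Proof.* Take $B(s)=s\log s$ in (4.6) and pass to the limit with (5.3) and (5.4). Apply also (5.8) to $\phi$ with $\Gamma(s)=s\log(s+\varepsilon)$, and let $\varepsilon\to0$. Subtracting the two equations, we see that $\eta=\overline{\phi\log\phi}-\phi\log\phi$ solves

$$\partial_t\eta+\operatorname{div}(\eta v)=\sigma,\qquad\eta(0)=0.$$

On $[0,1]$ the function $s\log s$ is nonpositive and $s\log s-s^2/2$ is convex. Hence

$$0\le\tfrac12\big(\overline{\phi^2}-\phi^2\big)\le\eta\le-\phi\log\phi,\tag{5.9}$$

and Lemma 5.4 gives $\sigma\le C|W|^2\eta$.

Apply (5.8) to $w=(\phi,\eta)$ with

$$\Gamma_\varepsilon(\phi,\eta)=\frac{\phi\eta}{\eta+\varepsilon\phi+\varepsilon^2},$$

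which is smooth on the closed positive quadrant. We have $\partial_\eta\Gamma_\varepsilon\ge0$ and

$$|\Gamma_\varepsilon-w\cdot\nabla\Gamma_\varepsilon|=\frac{\varepsilon^2\phi\eta}{(\eta+\varepsilon\phi+\varepsilon^2)^2}\le\varepsilon,\qquad \eta\,\partial_\eta\Gamma_\varepsilon=\frac{\phi\eta(\varepsilon\phi+\varepsilon^2)}{(\eta+\varepsilon\phi+\varepsilon^2)^2}\le1.$$

The last expression tends to zero pointwise as $\varepsilon\to0$. Since $|W|^2\in L^1(Q)$, dominated convergence gives, for every $t$,

$$\int\Gamma_\varepsilon(\phi,\eta)(t)\le C\int_Q|W|^2\eta\,\partial_\eta\Gamma_\varepsilon+\varepsilon\int_Q|\operatorname{div}v|\to0.$$

But $\Gamma_\varepsilon\to\phi\,\mathbf 1_{\{\eta>0\}}$. So $\eta=0$ a.e. on $\{\phi>0\}$. By (5.9), $\eta=0$ on $\{\phi=0\}$ as well. Then (5.9) yields $\overline{\phi^2}=\phi^2$, which is the asserted strong convergence. ∎

### 5.3 Passage to the limit in the equations

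We may now assume that $\phi_n\to\phi$ a.e. in $Q$. Fatou's lemma gives $H(\phi)\in L^\infty L^1$, and therefore $\phi<\phi^*$ a.e. By Lemma 4.2 and Vitali's theorem, $P(\phi_n)\to P(\phi)$ in $L^1((0,T)\times K)$ for every compact $K\subset\Omega$.

Define $\kappa,u,m$ by (2.2). Lemmas 5.2 and 5.5 imply the strong convergences in $L^2(Q)$

$$u_n\to u,\qquad m_n\to m,\qquad \sqrt{\phi_n}\,z_n\to\sqrt\phi\,v,\qquad \kappa_n^jW_n\to\kappa^jW,\qquad\kappa_n^jZ_n\to\kappa^jW\quad(j=1,2).$$

By Lemma 4.1, the limit has all the regularity required in Definition 3.1.

Each quadratic term of $\mathsf N_n,\mathsf M_n,b_n$ is the product of one of these sequences with a sequence converging weakly in $L^2(Q)$. The remaining terms $\mu(\phi_n)DU_n$ and $\gamma(\phi_n)Z_n$ converge weakly to $\mu(\phi)DU$ and $\gamma(\phi)W$. Hence $\mathsf N_n,\mathsf M_n,b_n$ converge weakly in $L^1(Q)$ to the expressions (2.4) with $Z=W$.

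Let $\Psi,\psi$ be as in Definition 3.1. Test (4.4) with $J_n\Psi\in Y_n$ and (4.5) with $\psi$. We have $J_n\Psi\to\Psi$ and $J_n\psi\to\psi$ in $C^1(\overline Q)$. The penalty terms tend to zero by (4.9), and the initial values converge in $L^2$. In the limit we obtain (3.6) and (3.7). This proves Theorem 3.4 and the existence assertion of Theorem 3.2.

Finally let $h=0$. Integrate (4.7) over $(0,t)$ and drop the nonnegative penalty. The work of the forces converges, and the dissipation is weakly lower semicontinuous, with $\gamma|W|^2=\beta|u-v|^2$. By Fatou's lemma and the choice of the initial values, for a.e. $t$,

$$\liminf_{n\to\infty}E_n(t)\ge E(t)+H(0)|\mathbb T^3\setminus\Omega|,\qquad \limsup_{n\to\infty}E_n(0)\le E_0+H(0)|\mathbb T^3\setminus\Omega|.$$

This gives (3.10) and completes the proof of Theorem 3.2. ∎
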